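\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\mk}{\leftrightarrow}
\newcommand{\tv}{d_{\mathrm{TV}}}
\begin{document}

\title{Rate-Distortion-Perception Tradeoff With Shared Randomness Under the Conditional-Distribution Perception Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study lossy compression of a memoryless source when perception is measured by a transport cost between the laws of the source and reconstruction sequences given the encoder output, and the terminals share a random seed of rate $C$. Salehkalaibar, Chen, Khisti and Yu solved this problem without a seed and left the case of shared randomness open. For Gaussian vector sources under squared error and the squared quadratic Wasserstein distance, we determine the tradeoff for all compression rates, seed rates and perception levels. At high resolution, the conditional measure needs twice as much shared randomness as the marginal measure. The converse rests on a new Gaussian extremal inequality, which also gives a Shannon lower bound for general sources. For finite alphabets we give an inner bound whose regularization is the exact region. Its single-letter form is tight for $C=0$ and for $C\ge H(X)$, but there is a source for which no finite-letter form is tight. The solution at $C=0$ differs from the seedless one: one shared bit per block can lower the rate per symbol by an arbitrarily large amount.
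\end{abstract}

\section{Introduction}

The rate-distortion-perception (RDP) tradeoff of Blau and Michaeli \cite{BM} adds to rate-distortion theory the requirement that the reconstruction be close to the source in distribution. Theis and Wagner \cite{TW} proved a coding theorem for it when the terminals share unlimited randomness. If the requirement is imposed on whole sequences, the amount of shared randomness matters. Its role under perfect realism was determined in \cite{SLY,Wagner}. Qu, Chen, Yu and Xu \cite{QCYX} solved the problem for squared error and the squared quadratic Wasserstein distance at every seed rate; see also \cite{Wang} for Gaussian vector sources. These works all compare \emph{marginal} distributions.

Generative codecs such as \cite{Mentzer} compare instead the distributions \emph{conditioned} on the encoder output. Salehkalaibar, Chen, Khisti and Yu \cite{SCKY} developed the theory of this measure without shared randomness. Their main theorem is a single-letter formula for finite alphabets, which they extend to square-integrable sources and evaluate for Gaussian ones. They leave shared randomness as an open problem, and the recent overview \cite[Sec.~3.3]{CK} reports that only the seedless case has a computable characterization. The difficulty is that, with a seed, one must match two unknown mixtures on the sequence space, and neither of them need be a product distribution.

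This paper treats the conditional measure with a seed of rate $C$. Its contributions are the following.
\begin{itemize}
\item For finite alphabets, we obtain a multi-letter characterization for all $C$, and single-letter characterizations for $C=0$ and $C\ge H(X)$ (Theorem~\ref{thm:finite}). At $C=0$, where a sublinear seed is allowed, the source and reconstruction posteriors need only agree \emph{in law}. One shared bit can therefore beat the formula of \cite{SCKY} by an unbounded amount (Proposition~\ref{prop:bit}). The same example shows that the conditional and marginal measures can differ at perfect realism, which answers a question in \cite[Sec.~III]{SCKY}.
\item The regularization cannot be removed: for an explicit source, every finite-letter version of the formula is strictly suboptimal (Theorem~\ref{thm:nofinite}).
\item For continuous alphabets, we prove an extremal inequality (Theorem~\ref{thm:extremal}) and a Shannon lower bound (Theorem~\ref{thm:slb}) valid for all $C$. They give the complete tradeoff for Gaussian vector sources (Corollary~\ref{cor:vector}), a closed form in the scalar case (Corollary~\ref{cor:scalar}), and the high-resolution tradeoff for Gaussian mixtures (Corollary~\ref{cor:mixture}).
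\end{itemize}
We do not obtain a computable formula for every finite-alphabet source when $0<C<H(X)$.

Section~\ref{sec:model} describes the model. Sections~\ref{sec:finite} and \ref{sec:cont} treat finite and continuous alphabets, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

Notation: Logarithms are natural, $(x)_+=\max\{x,0\}$, and $\rho(r)=\sqrt{1-e^{-2r}}$. Equality in law is written $\eqd$, total variation distance $\tv$, and the set of laws on $\mathcal S$ is $\mathcal P(\mathcal S)$. For $X\in\R^n$, the conditional entropy power is $N(X|S)=\frac1{2\pi e}\exp(\frac2n h(X|S))$, and $N(X)$ is its unconditional version. Auxiliary variables take values in standard Borel spaces.

\section{Problem Formulation}\label{sec:model}

\subsection{System Model}

The source symbols $X(1),X(2),\ldots$ are i.i.d.\ with law $p_X$ on $\mathcal X$. A seed $K$, uniform on a finite set $\mathcal K$ and independent of the source, is known to both terminals. The encoder draws a message $M$ in a finite set $\mathcal M$ according to $p_{M|X^nK}$. The decoder draws $\hat X^n\in\mathcal X^n$ according to $p_{\hat X^n|MK}$.

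Let $\Delta,c:\mathcal X^2\to[0,\infty)$ be a distortion measure and a cost, both extended additively to sequences, with $c$ vanishing exactly on the diagonal. Let $\phi(p,p')$ be the least expected cost $c$ over couplings of $p$ and $p'$. The distortion and the perception loss of the system are
\[
\tfrac1n\E\,\Delta(X^n,\hat X^n)\qquad\text{and}\qquad
\tfrac1n\E\,\phi\big(p_{X^n|M}(\cdot|M),p_{\hat X^n|M}(\cdot|M)\big).
\]
As in \cite{CK}, the conditioning is on the message alone. If it included the seed, the converse of \cite{SCKY} would apply with $(M,K)$ in place of $M$, and the seed would be useless. Throughout, either $\mathcal X$ is finite, or $\mathcal X=\R^L$, $\E\|X\|^2<\infty$ and $\Delta(x,\hat x)=c(x,\hat x)=\|x-\hat x\|^2$.

\subsection{Rate-Distortion-Perception Region}

\begin{definition}
A tuple $(R,C,D,P)\in[0,\infty)^4$ is achievable if, for every $\epsilon>0$, some system has $\frac1n\log|\mathcal M|\le R+\epsilon$, $\frac1n\log|\mathcal K|\le C+\epsilon$, distortion at most $D+\epsilon$ and perception loss at most $P+\epsilon$. The closed set of achievable tuples is denoted by $\mathcal R$, and the least achievable $D$ by $D_{\mathrm C}(R,C,P)$.
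\end{definition}

Our converses use the rate constraint only through $H(M)$, so they also cover prefix codes. The model of \cite{SCKY} has $|\mathcal K|=1$, whereas $C=0$ permits $\log|\mathcal K|=o(n)$.

\begin{lemma}\label{lem:Y}
For every system there is a sequence $Y^n$ satisfying
\begin{equation}\label{eq:Y}
X^n\mk(M,K)\mk(Y^n,\hat X^n),\qquad (M,Y^n)\eqd(M,X^n),
\end{equation}
for which $\frac1n\E\,c(Y^n,\hat X^n)$ equals the perception loss. For any $Y^n$ satisfying \eqref{eq:Y}, this quantity is at least the perception loss.
\end{lemma}
\begin{IEEEproof}
Given $M=m$ and $\hat X^n$, draw $Y^n$ from an optimal coupling of $p_{X^n|M=m}$ and $p_{\hat X^n|M=m}$. The last assertion follows from the definition of $\phi$.
\end{IEEEproof}

Let $\mathcal R^{(1)}$ consist of the tuples for which there exist $(U,W,Y,\hat X)$, jointly distributed with $X\sim p_X$, such that
\begin{align}
&X\mk(U,W)\mk(Y,\hat X),\label{eq:markov}\\
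&p_{Y|U}(\cdot|U)\eqd p_{X|U}(\cdot|U),\label{eq:law}\\
&R\ge I(X;U,W),\qquad C\ge\max\{I(X;W|U),I(Y;W|U)\},\label{eq:rates}\\
&D\ge\E\,\Delta(X,\hat X),\qquad P\ge\E\,c(Y,\hat X).\label{eq:losses}
\end{align}
Here $U$ is the part of the description that the message reveals, and $W$ is the part that the seed hides. Condition \eqref{eq:law} says that two random elements of $\mathcal P(\mathcal X)$ have the same law, which is equivalence of experiments in the sense of Blackwell \cite{Blackwell}. It is weaker than $p_{Y|U}=p_{X|U}$. Let $\mathcal R^{(k)}$ be the same region for the source $p_X^k$, with all four coordinates divided by $k$.

\section{Finite Alphabet Sources}\label{sec:finite}

\begin{theorem}\label{thm:finite}
Let $|\mathcal X|<\infty$. Each $\mathcal R^{(k)}$ is closed, and the following hold.
\begin{enumerate}
\item $\mathcal R$ is the closure of $\bigcup_{k\ge1}\mathcal R^{(k)}$.
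\item $(R,0,D,P)\in\mathcal R$ if and only if there exist $(U,Y,\hat X)$ satisfying $X\mk U\mk(Y,\hat X)$, $I(X;U)\le R$, \eqref{eq:law} and \eqref{eq:losses}.
\item For $C\ge H(X)$, $(R,C,D,P)\in\mathcal R$ if and only if there exists $\hat X$ with $I(X;\hat X)\le R$, $\E\,\Delta(X,\hat X)\le D$ and $\phi(p_X,p_{\hat X})\le P$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:finite}. The scheme combines a likelihood encoder \cite{Cuff} with a public and a hidden layer, as in the secrecy systems of \cite{SC}. To exploit \eqref{eq:law}, each message indexes a chain of public codewords in which the reconstruction posterior of one codeword is the source posterior of the next. A bounded part of the seed selects the position in the chain.
\end{IEEEproof}

\begin{remark}
Part 2) is a linear program in the joint law of the posteriors $\alpha,\beta,\hat\alpha$ of $X,Y,\hat X$ given $U$. One minimizes $H(X)-\E H(\alpha)$ subject to
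\[
\E\alpha=p_X,\qquad \alpha\eqd\beta,\qquad
\E\sum_{x,\hat x}\alpha(x)\hat\alpha(\hat x)\Delta(x,\hat x)\le D,\qquad \E\,\phi(\beta,\hat\alpha)\le P.
\]
Applying the same mean-preserving random rounding to the three posteriors, on a grid of mesh $\delta$, keeps both equality constraints and changes the other quantities by $O(\delta\log\frac1\delta)$. Hence finite linear programs approximate this slice of $\mathcal R$ to any prescribed accuracy. The seedless formula \cite[Thm.~1]{SCKY} is the same program with the additional constraint $\alpha=\beta$.
\end{remark}

That additional constraint can be expensive.

\begin{proposition}\label{prop:bit}
Let $X$ be uniform on the vertices of the complete bipartite graph $K_{q,q}$, and let $\Delta=c$ be the graph distance. Require distortion at most $1$ and zero perception loss. With $|\mathcal K|=1$ the rate must be at least $\frac14\log(2q)-\log2$. With $|\mathcal K|=2$, rate $\log 2$ suffices at every blocklength. Under the marginal measure, rate $\log2$ suffices with $|\mathcal K|=1$.
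\end{proposition}
\begin{IEEEproof}
Let $S(t)\in\{0,1\}$ be the side containing $X(t)$. Send $M=(S(t)\oplus K)_{t\le n}$, and let $\hat X(t)$ be a fresh uniform vertex on the side opposite to $S(t)$. The distortion is $1$. Given $M$, the side pattern of each of $X^n$ and $\hat X^n$ is $M$ or its complement with equal probability, so the perception loss is zero. With $K=0$ the same system still has $p_{\hat X^n}=p_{X^n}$.

Without a seed, \cite[Thm.~1]{SCKY} gives rate at least the minimum of $I(X;U)$ over $X\mk U\mk\hat X$ with $p_{\hat X|U}=p_{X|U}=:\alpha$ and $\E\Delta(X,\hat X)\le1$. If $\alpha$ puts mass $s$ on one side, then
\[
\E[\Delta(X,\hat X)|U]=2\Big(1-\sum_x\alpha(x)^2\Big)-2s(1-s)\ge\tfrac32-2\max_x\alpha(x).
\]
Thus $X$ can be guessed from $U$ with probability at least $\frac14$. Fano's inequality gives $I(X;U)\ge\frac14\log(2q)-\log2$.
\end{IEEEproof}

In view of parts 2) and 3), one may conjecture that $\mathcal R=\mathcal R^{(1)}$ always. This fails, even for blocks of any fixed length.

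\begin{theorem}\label{thm:nofinite}
Let $X=(V,E)$, where $V$ is a uniform vertex and $E$ an independent uniform edge of the complete graph on nine vertices. Let $\Delta((v,e),(\hat v,\hat e))$ be $0$ if $v\in\hat e$ and $1$ otherwise, and let $c$ be the Hamming cost. Then $(\log9,\log\frac92,0,0)$ belongs to $\mathcal R$ but to no $\mathcal R^{(k)}$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:nofinite}. To reach this point, the law of the vertex sequence given the message must itself be a long covering code.
\end{IEEEproof}

\begin{remark}
This example uses a general distortion matrix. It does not follow the convention of \cite{SCKY} that $\Delta$ vanishes exactly on the diagonal, whereas Proposition~\ref{prop:bit} does.
\end{remark}

\section{Continuous Alphabet Sources}\label{sec:cont}

We now take $\mathcal X=\R^L$ with squared error and $\phi=W_2^2$. The converse results of this section come from the following inequality and its weighted form, Lemma~\ref{lem:tangent}.

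\begin{theorem}\label{thm:extremal}
Let $X\mk S\mk Y$, where $X,Y\in\R^n$ are square-integrable and $h(X|S)$, $h(Y|S)$ are finite. Then
\begin{equation}\label{eq:extremal}
\frac1n\E\|X-Y\|^2\ge2\sqrt{N(X)N(Y)}\left[1-\rho\Big(\frac{I(X;S)}n\Big)\rho\Big(\frac{I(Y;S)}n\Big)\right].
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:extremal}. We use the rotation argument of Geng and Nair \cite{GN}. The relevant functional contains $h(X)$ and $h(Y)$ with opposite signs, and we split it by the crossed conditioning of the Csisz\'ar sum identity \cite{CsK}.
\end{IEEEproof}

\begin{remark}
The closest inequalities known to us are those of Bai, Wu and \"Ozg\"ur \cite{BWO}, for a Gaussian marginal and one information constraint, and of Zou, Chen, \"Ozg\"ur and Wang \cite{ZCOW}. The latter bounds the optimal cost from \emph{above} in terms of covariance, while \eqref{eq:extremal} bounds it from below in terms of entropy. Entropy is needed here because the laws given $M$ can have large variance and small entropy.
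\end{remark}

For $0<m'\le m\le\gamma$ put
\[
d(\gamma,m,m')=2\gamma-2\sqrt{(\gamma-m)(\gamma-m')}\ \ge\ m+m'.
\]
For $0\le m\le d$ put
\begin{equation}\label{eq:Phi}
\Phi_P(m,d)=m+\big(\sqrt{d-m}-\sqrt P\big)_+^2=\sup_{0\le w<1}\Big[(1-w)m+wd-\frac{wP}{1-w}\Big].
\end{equation}
The second expression shows that $\Phi_P$ is convex and nondecreasing in $(m,d)$. This function comes from the distortion-perception tradeoff of \cite{FMM}; see also \cite{QCYX,ZCOW}.

\begin{theorem}\label{thm:slb}
Suppose that $h(X)$ is finite, and let $\sigma_\ell^2$ be the variance of the $\ell$-th coordinate of $X$. For all $R,C,P\ge0$,
\begin{align}
D_{\mathrm C}(R,C,P)\ge\min\quad&\Phi_P\Big(\sum_{\ell=1}^Lm_\ell,\ \sum_{\ell=1}^Ld(\gamma_\ell,m_\ell,m'_\ell)\Big)\label{eq:program}\\
\text{s.t.}\quad&0<m'_\ell\le m_\ell\le\gamma_\ell\le\sigma_\ell^2,\quad \ell=1,\ldots,L,\label{eq:alloc}\\
&h(X)-\sum_{\ell=1}^L\frac12\log(2\pi em_\ell)\le R,\qquad \sum_{\ell=1}^L\frac12\log\frac{\gamma_\ell}{m'_\ell}\le C.\label{eq:budgets}
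\end{align}
The program is convex in the logarithms of its variables. Equality holds if, for some minimizer, $X\eqd U+G$ with $G\sim\mathcal N(0,\mathrm{diag}(\gamma_\ell))$ independent of $U$. In that case the perception constraint can be met with no slack.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:slb}. In the optimal scheme, $\gamma_\ell$ is the variance of the source given $M$, while $m_\ell$ and $m'_\ell$ are the variances of the source and of $Y^n$ given $(M,K)$.
\end{IEEEproof}

\begin{corollary}\label{cor:vector}
Let $X$ be Gaussian with covariance eigenvalues $\sigma_1^2,\ldots,\sigma_L^2>0$. For all $R,C,P\ge0$, $D_{\mathrm C}(R,C,P)$ equals the minimum in \eqref{eq:program}, where the first constraint in \eqref{eq:budgets} reads $\sum_\ell\frac12\log(\sigma_\ell^2/m_\ell)\le R$.
\end{corollary}
\begin{IEEEproof}
Rotate to the eigenbasis. Since $\gamma_\ell\le\sigma_\ell^2$, the decomposition $X\eqd U+G$ always exists.
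\end{IEEEproof}

\begin{remark}
The extremal allocations found in Lemma~\ref{lem:component} form a reverse water-filling with two thresholds. Components with variance below the lower threshold are not described. Between the thresholds $\gamma_\ell=\sigma_\ell^2$, so the seed hides the entire description. All components above the upper threshold receive the same $(\gamma_\ell,m_\ell,m'_\ell)$, and their descriptions have a public part. As $C\to0$ the thresholds merge, and one recovers \cite[Cor.~3]{SCKY}.
\end{remark}

\begin{corollary}\label{cor:scalar}
Let $X\sim\mathcal N(\mu,\sigma^2)$ and $m=\sigma^2e^{-2R}$. Then $D_{\mathrm C}(R,C,P)=m+(\sqrt{d-m}-\sqrt P)_+^2$, where
\begin{equation}\label{eq:scalar}
d=\begin{cases}m\,(1+e^{-C}),&1+e^C\le2e^{2R},\\[2pt]2\sigma^2\big[1-\rho(R)\rho(C)\big],&1+e^C>2e^{2R}.\end{cases}
\end{equation}
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:cor}.
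\end{IEEEproof}

\begin{remark}
Under the marginal measure the same formula holds with $d=2\sigma^2[1-\rho(R)\rho(R+C)]$ \cite[Thm.~2]{QCYX}, and then $d/m\to1+e^{-2C}$ as $R\to\infty$. By \eqref{eq:scalar}, the conditional measure needs twice the seed rate to reach the same ratio.
\end{remark}

\begin{corollary}\label{cor:mixture}
Suppose that $h(X)$ is finite, and let $m=N(X)e^{-2R/L}$. Then
\[
D_{\mathrm C}(R,C,P)\ge Lm+\big(\sqrt{Lm}\,e^{-C/(2L)}-\sqrt P\big)_+^2 .
\]
Equality holds if $X$ is a finite mixture of Gaussians whose covariance matrices have all eigenvalues at least $\frac12m(1+e^{C/L})$.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:cor}.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

We have determined the RDP tradeoff under the conditional perception measure with shared randomness for all Gaussian vector sources, and for all finite-alphabet sources when $C=0$ or $C\ge H(X)$. For finite alphabets and intermediate $C$, our characterization is regularized. Theorem~\ref{thm:nofinite} shows that it cannot be truncated at any blocklength, but it does not exclude a computable formula of another kind. Whether one exists remains open.

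\appendices

\section{Proof of Theorem~\ref{thm:finite}}\label{app:finite}

\underline{\textit{Achievability}}: We use the soft covering bound \cite[Sec.~VII]{Cuff}. If $W_1,\ldots,W_r$ are i.i.d.\ with law $p_W$ and $\imath$ is the information density of $p_{XW}$, then for every real $s$,
\begin{equation}\label{eq:soft}
\E\,\tv\Big(\frac1r\sum_{i=1}^rp_{X|W}(\cdot|W_i),\,p_X\Big)\le\mathbb P\{\imath(X;W)>s\}+\frac12\sqrt{e^s/r}.
\end{equation}
The next lemma covers both $|\mathcal X|<\infty$ and $\mathcal X=\R^L$.

\begin{lemma}\label{lem:coding}
Assume \eqref{eq:markov} and \eqref{eq:law}, and assume \eqref{eq:rates} with strict inequalities. Fix $J\ge1$ and finitely many integrable functions of $(X,U,W,Y,\hat X)$. There are encoders with $|\mathcal M|=\lceil e^{nR}\rceil$ and $|\mathcal K|=J\lceil e^{nC}\rceil$, functions $U^n,W^n$ of $(M,K)$, and sequences $Y^n,\bar X^n,\tilde Y^n$ drawn by the decoder, such that:
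\begin{enumerate}
\item the empirical average of each function along $(X^n,U^n,W^n,Y^n,\bar X^n)$ converges in probability to its mean;
\item $(M,\tilde Y^n)\eqd(M,X^n)$;
\item $\mathbb P\{\tilde Y^n\ne Y^n\}\le1/J+o(1)$, and this probability is $o(1)$ if $p_{Y|U}=p_{X|U}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Write $\alpha(u)=p_{X|U}(\cdot|u)$ and $\beta(u)=p_{Y|U}(\cdot|u)$. Let $U_1\sim p_U$, and draw $U_{j+1}$ from the conditional law of $U$ given that $\alpha(U)$ takes the value $\beta(U_j)$. By \eqref{eq:law}, every $U_j$ has law $p_U$, and $\alpha(U_{j+1})=\beta(U_j)$ almost surely.

Independently for each message $m$, draw $n$ independent copies of $(U_1,\ldots,U_J)$, giving words $u^n_1(m),\ldots,u^n_J(m)$. For each $m$, $j\le J$ and $k\le\lceil e^{nC}\rceil$, independently draw $w^n(m,j,k)$ from $p^n_{W|U}(\cdot|u^n_j(m))$. For seed $K=(j,k)$ set $U^n=u^n_j(M)$ and $W^n=w^n(M,j,k)$.

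Fix the codebook. Under the law $\mathsf Q$, let $(M,K)$ be uniform and let $(X^n,Y^n,\bar X^n)$ be the output of the memoryless channel $p_{XY\hat X|UW}$ on input $(U^n,W^n)$. Under the law $\mathsf P$, let $(K,X^n)$ have its true distribution, and let the other variables have the same conditional law as under $\mathsf Q$ (arbitrary for $M$ where it is undefined). By \eqref{eq:markov}, $\mathsf P$ is induced by the encoder $\mathsf Q_{M|X^nK}$ and a decoder that draws $(Y^n,\bar X^n)$ from $(M,K)$.

The following hold on average over the codebook.
\begin{itemize}
\item For a fixed seed, the pairs $(u^n_j(m),w^n(m,j,k))$ are i.i.d.\ in $m$ with law $p^n_{UW}$. Since $R>I(X;U,W)$, \eqref{eq:soft} and the law of large numbers give $\tv(\mathsf P,\mathsf Q)=\tv(\mathsf P_{KX^n},\mathsf Q_{KX^n})=o(1)$.
\item Apply \eqref{eq:soft} to the index $k$, conditionally on $u^n_j(m)$. By the constraint on $C$, the laws $\mathsf Q_{X^n|M=m}$ and $\mathsf Q_{Y^n|M=m}$ are within $o(1)$ of $\frac1J\sum_j\alpha^n(u^n_j(m))$ and $\frac1J\sum_j\beta^n(u^n_j(m))$, respectively.
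\item Under $\mathsf Q$ averaged over the codebook, the letters of $(X^n,U^n,W^n,Y^n,\bar X^n)$ are i.i.d.\ with the given law, so the empirical averages converge in probability.
\end{itemize}
Choose codebooks for which all these errors tend to zero. This gives 1). The two mixtures in the second item share $J-1$ components, and all $J$ if $\alpha=\beta$. So $\tv(\mathsf P_{MX^n},\mathsf P_{MY^n})$ obeys the bounds in 3). Following the correction step of \cite{SLY,Wagner}, draw $\tilde Y^n$ given $(M,Y^n)$ from a maximal coupling of $\mathsf P_{Y^n|M}$ and $\mathsf P_{X^n|M}$. This gives 2) and 3).
\end{IEEEproof}

For finite $\mathcal X$, apply the lemma to the functions $\Delta(X,\hat X)$ and $c(Y,\hat X)$. Output $\hat X^n=\bar X^n$ if $\tilde Y^n=Y^n$, and $\hat X^n=\tilde Y^n$ otherwise. Then $c(\tilde Y^n,\hat X^n)\le c(Y^n,\bar X^n)$, so by Lemma~\ref{lem:Y} the perception loss is at most $P+o(1)$. The distortion is at most $D+J^{-1}\max\Delta+o(1)$. Since $J$ is arbitrary, $\mathcal R^{(1)}\subseteq\mathcal R$. Applying this to $p_X^k$ gives $\mathcal R^{(k)}\subseteq\mathcal R$.

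For part 2), take $W$ constant. For part 3), take $U$ constant and $W=(Y,\hat X)$, where $X\mk\hat X\mk Y$ and $(Y,\hat X)$ is an optimal coupling of $p_X$ and $p_{\hat X}$.

\underline{\textit{Converse}}: Take a system of length $n$ and $Y^n$ from Lemma~\ref{lem:Y}. The choice $U=M$, $W=K$ satisfies the conditions of $\mathcal R^{(n)}$, because
\begin{equation}\label{eq:basic}
I(X^n;M,K)=I(X^n;M|K)\le H(M),\qquad \max\{I(X^n;K|M),I(Y^n;K|M)\}\le\log|\mathcal K|.
\end{equation}
This proves part 1).

Next let $T$ be an independent uniform time index, and put
\[
S_1=(M,T,X^{T-1}),\qquad S_2=(M,T,Y^{T-1}),\qquad S=(S_1,S_2,K).
\]
Given $(M,K)$, the sequence $X^n$ is independent of $(Y^n,\hat X^n)$. Hence $X(T)\mk S\mk(Y(T),\hat X(T))$, and the chain rule gives
\begin{gather*}
I(X(T);S)=\tfrac1nI(X^n;M,K),\\
I(X(T);S|S_1)=\tfrac1nI(X^n;K|M),\qquad I(Y(T);S|S_2)=\tfrac1nI(Y^n;K|M).
\end{gather*}
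The triple $(X(T),Y(T),\hat X(T))$ has the same distortion and perception loss as the system. Since $Y(T)\sim p_X$ and $I(X(T);\hat X(T))\le I(X(T);S)$, part 3) follows by compactness.

For part 2), suppose $\frac1n\log|\mathcal K|\le\epsilon$. Let $\alpha=p_{X(T)|S}$ and $\omega=p_{Y(T)\hat X(T)|S}$, and let $\beta$ be the first marginal of $\omega$. By Pinsker's inequality,
\[
\E\,\tv(\alpha,p_{X(T)|S_1})\le\sqrt{\epsilon/2},\qquad \E\,\tv(\beta,p_{Y(T)|S_2})\le\sqrt{\epsilon/2}.
\]
By \eqref{eq:Y}, $(S_1,X(T))\eqd(S_2,Y(T))$, so the posteriors $p_{X(T)|S_1}$ and $p_{Y(T)|S_2}$ have the same law. The pair $(\alpha,\omega)$ lies in the compact set $\mathcal S=\mathcal P(\mathcal X)\times\mathcal P(\mathcal X^2)$. Let $\epsilon\to0$ along a subsequence on which its law converges weakly. In the limit $\alpha\eqd\beta$. The source law, the mutual information and the two losses are expectations of continuous functions of $(\alpha,\omega)$, so they converge too. Take $U$ to be the limiting pair, and given $U$ draw $X\sim\alpha$ and $(Y,\hat X)\sim\omega$ independently. This proves part 2).

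\underline{\textit{Closedness}}: Let $\pi\in\mathcal P(\mathcal S)$ be the conditional law of $(p_{X|UW},p_{Y\hat X|UW})$ given $U$. Under \eqref{eq:markov}, the law of $X$ and everything in \eqref{eq:law}--\eqref{eq:losses} depend continuously on the law of $\pi$. That law ranges over the compact set $\mathcal P(\mathcal P(\mathcal S))$, and each element of this set arises from $U=\pi$ and $W\sim\pi$. Hence $\mathcal R^{(1)}$, and likewise $\mathcal R^{(k)}$, is closed.

\section{Proof of Theorem~\ref{thm:nofinite}}\label{app:nofinite}

There are $36$ edges, and each vertex lies in $8$ of them. In this appendix $X=(V,E)$ and $Y=(\hat V,\hat E)$ denote blocks of length $k$. At $D=P=0$ we have $\hat X=Y$ and $V(t)\in\hat E(t)$ for all $t$, almost surely.

\underline{\textit{The point is achievable}}: Let $\Gamma$ be the channel that maps a vertex to a uniform edge containing it. With uniform input, its output is uniform and its mutual information is $\log\frac92$. Fix $\delta>0$. Let $U=(\nu_1,\nu_2)$ be the empirical laws of two independent lists, each of $r=\lceil(\frac92e^\delta)^k\rceil$ i.i.d.\ uniform vertex sequences. Given $U$, draw independently
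\[
V\sim\nu_1,\qquad E\sim\nu_2\Gamma^k,\qquad \hat V\sim\nu_2,
\]
then draw $\hat E\sim\Gamma^k(\cdot|V)$, and set $W=V$.

Since $\nu_1$ and $\nu_2$ are independent, $X$ has law $p_X^k$. Condition \eqref{eq:markov} is clear. The posteriors of $X$ and $Y$ are $\nu_1\otimes\nu_2\Gamma^k$ and $\nu_2\otimes\nu_1\Gamma^k$, so \eqref{eq:law} holds. Both conditional informations in \eqref{eq:rates} are at most $H(V|U)\le\log r$. By \eqref{eq:soft}, $\nu_2\Gamma^k$ tends to the uniform law in expected total variation, so $H(E|U)=k\log36-o(k)$. Thus
\[
I(X;U,W)=k\log324-H(E|U)=k\log9+o(k).
\]
Let $k\to\infty$ and then $\delta\to0$, and apply Theorem~\ref{thm:finite}.

\underline{\textit{The point is not in $\mathcal R^{(k)}$}}: Let $(R,C,0,0)\in\mathcal R^{(k)}$ and $S=(U,W)$. By \eqref{eq:law} we may define
\[
h_V=H(V|U)=H(\hat V|U),\quad h_E=H(E|U)=H(\hat E|U),\quad h_X=H(X|U)=H(Y|U).
\]
Then
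\[
H(X|S)\le H(V|S)+h_X-h_V,\qquad H(Y|S)\le H(\hat E|S)+h_X-h_E,\qquad h_X\le h_V+h_E.
\]
Given $S$, the variables $V(t)$ and $\hat E(t)$ are independent and always incident. So either $V(t)$ is constant and $\hat E(t)$ takes at most $8$ values, or $\hat E(t)$ is constant and $V(t)$ takes at most $2$ values. Hence $3H(V|S)+H(\hat E|S)\le k\log8$. Averaging the two constraints on $C$ gives
\begin{align*}
k(R+C)&\ge k\log324-\tfrac32H(X|S)-\tfrac12H(Y|S)+h_X\\
&\ge k\log324-\tfrac12\big[3H(V|S)+H(\hat E|S)\big]-h_X+\tfrac32h_V+\tfrac12h_E\\
&\ge k\log324-\tfrac k2\log8-\tfrac12(h_E-h_V).
\end{align*}
Moreover,
\[
h_E-h_V=H(\hat E|V,U)-H(V|\hat E,U)\le k\log8.
\]
Therefore $R+C\ge\log\frac{81}2$, and equality forces $H(\hat E|V,U)=k\log8$ and $H(V|\hat E,U)=0$.

The first of these says that, given $(V,U)$, every edge sequence incident to $V$ has positive probability. Any two vertex sequences have a common incident edge sequence, so the second forces $h_V=0$. Then $H(X|S)\le h_X\le h_E=k\log8$, and $R\ge\log\frac{81}2$. The stated point has $R+C=\log\frac{81}2$ and $R=\log9$, so it is excluded.

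\section{Proof of Theorem~\ref{thm:extremal}}\label{app:extremal}

Call $(X,S,Y)$ \emph{admissible} if it satisfies the hypotheses of Theorem~\ref{thm:extremal}.

\begin{lemma}\label{lem:tangent}
Let $0<m'<m<\gamma$, and put $\theta=\sqrt{(\gamma-m')/(\gamma-m)}$, $a=\theta m$ and $b=m'/\theta$. Let $a>\lambda>\lambda'>0$, put $p=\theta-\lambda/\gamma$ and $p'=1/\theta+\lambda'/\gamma$, and assume $pp'\ge1$. For an admissible triple in $\R^n$ define
\begin{align*}
\mathcal F(X,S,Y)={}&a\log N(X|S)+b\log N(Y|S)-\lambda\log N(X)+\lambda'\log N(Y)\\
&-\tfrac1n\E\big[p\|X\|^2+p'\|Y\|^2-2\langle X,Y\rangle\big].
\end{align*}
Then
\begin{equation}\label{eq:tangent}
\mathcal F(X,S,Y)\le a\log m+b\log m'-(\lambda-\lambda')\log\gamma-(p+p'-2)\gamma-d(\gamma,m,m').
\end{equation}
\end{lemma}
\begin{IEEEproof}
Decreasing $\lambda$ slightly increases $p$, and both sides are continuous in $\lambda$. So we may assume $pp'>1$.

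\emph{Step 1: a maximizer exists.} On laws of square-integrable triples $(X,Z,Y)$ in $(\R^n)^3$ with $\E[Y|Z]=Z$, define a functional with values in $[-\infty,\infty)$ by
\begin{align*}
\mathcal F^*={}&(a-\lambda)\log N(X)+(b+\lambda')\log N(Y)-\tfrac2n\big[aI(X;Z)+bI(Y;Z)\big]\\
&-\tfrac1n\E\big[p\|X\|^2-2\langle X,Z\rangle+p'\|Z\|^2+p'\|Y-Z\|^2\big].
\end{align*}
For an admissible triple and $Z=\E[Y|S]$, we have $\E\langle X,Y\rangle=\E\langle X,Z\rangle$, and data processing gives $\mathcal F\le\mathcal F^*$. Conversely, when $\mathcal F^*$ is finite, making $X$ and $Y$ conditionally independent given $Z$ yields an admissible triple with $\mathcal F=\mathcal F^*$. So the two suprema agree.

The quadratic form in $\mathcal F^*$ is positive definite, and $\log N$ grows at most logarithmically in the second moment. Hence second moments are bounded on every superlevel set. Under such a bound the laws are tight and first moments are uniformly integrable, so the constraint $\E[Y|Z]=Z$ is weakly closed. Mutual information and the quadratic term are weakly lower semicontinuous. Entropy is upper semicontinuous, because $h(X)=n\log2+\E\|X\|_1-D(p_X\|q)$ for the density $q(x)=2^{-n}e^{-\|x\|_1}$.

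It follows that the maximizers of $\mathcal F^*$ form a nonempty compact set, on which $h(X)$ attains a largest value $h^*$. Fix an admissible maximizer $(X,S,Y)$ of $\mathcal F$ with $h(X)=h^*$. Every admissible maximizer has $h(X)\le h^*$.

\emph{Step 2: this $X$ is Gaussian.} Take two independent copies $(X_i,S_i,Y_i)$, and set
\[
X_\pm=(X_1\pm X_2)/\sqrt2,\qquad Y_\pm=(Y_1\pm Y_2)/\sqrt2,\qquad \bar S=(S_1,S_2).
\]
Given $\bar S$, the pairs $(X_+,X_-)$ and $(Y_+,Y_-)$ are independent. Therefore
\begin{align*}
2h(X|S)&=h(X_+|\bar S,X_-)+h(X_-|\bar S,Y_+),\\
2h(Y|S)&=h(Y_+|\bar S,X_-)+h(Y_-|\bar S,Y_+),\\
2h(X)&=h(X_+|X_-)+h(X_-|Y_+)+I(X_-;Y_+),\\
2h(Y)&=h(Y_+|X_-)+h(Y_-|Y_+)+I(X_-;Y_+).
\end{align*}
All terms are finite, and the conditional law of $(X_+,\bar S,Y_+)$ given $X_-$ is almost surely admissible. So is that of $(X_-,\bar S,Y_-)$ given $Y_+$. Let $\mathcal F(\cdot\,|\,\cdot)$ denote the average of $\mathcal F$ over such conditional laws. The rotation preserves the total quadratic term, so
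\[
2\mathcal F(X,S,Y)=\mathcal F(X_+,\bar S,Y_+|X_-)+\mathcal F(X_-,\bar S,Y_-|Y_+)-\tfrac2n(\lambda-\lambda')I(X_-;Y_+).
\]
By maximality and $\lambda>\lambda'$, we get $I(X_-;Y_+)=0$, and almost every one of these conditional laws is a maximizer. Hence $h(X_-)=h(X_-|Y_+)\le h^*$. Exchanging the signs $+$ and $-$ gives $h(X_+)\le h^*$. Since $h(X_+,X_-)=2h^*$, the vectors $X_+$ and $X_-$ are independent.

The Kac--Bernstein theorem \cite[Sec.~XV.8]{Feller} states that independent real variables whose sum and difference are independent are Gaussian. Applied to each linear functional, it shows that $X$ is Gaussian.

\emph{Step 3: reduction to four real variables.} Rotate $X$ and $Y$ together so that the coordinates $X^{(i)}$ are independent. Let $u_i=\E\,\mathrm{Var}(X^{(i)}|S)$ and $A_i^2=\mathrm{Var}\,\E[X^{(i)}|S]$, and define $u_i'$ and $B_i^2$ likewise from $Y^{(i)}$, with $A_i,B_i\ge0$. Then $h(X)=\sum_i\frac12\log(2\pi e(u_i+A_i^2))$. The other three entropies are at most the corresponding sums of Gaussian entropies. Also $\mathrm{Cov}(X^{(i)},Y^{(i)})\le A_iB_i$, and the means contribute a nonnegative amount to the quadratic term. Hence $\mathcal F\le\frac1n\sum_iF(u_i,u_i',A_i,B_i)$, where
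\[
F(u,u',A,B)=a\log u+b\log u'-\lambda\log g+\lambda'\log g'-pg-p'g'+2AB,
\]
with $g=u+A^2$ and $g'=u'+B^2$.

\emph{Step 4: maximizing $F$.} Let $u,u'>0$ and $A,B\in\R$. For some $\delta>0$,
\[
F\le(a-\lambda)\log u+b\log u'+\lambda'\log g'-\delta(g+g'),
\]
so the maximum is attained at a stationary point. The stationarity equations are
\[
\frac au=p+\frac\lambda g,\qquad \frac b{u'}=p'-\frac{\lambda'}{g'},\qquad B=\frac auA,\qquad A=\frac b{u'}B.
\]
Either $A=B=0$, or $t:=B/A=a/u=u'/b>p$. In the second case $g=\lambda/(t-p)$ and $g'=\lambda't/(p't-1)$. Computing $AB$ both as $t(g-u)$ and as $(g'-u')/t$ gives
\[
AB=\psi_1(t):=\frac{\lambda t}{t-p}-a,\qquad AB=\psi_2(t):=\frac{\lambda'}{p't-1}-b.
\]
Both functions are strictly decreasing where their denominators are positive. On $t>p$ so is $\psi_1-\psi_2$, because its derivative is
\[
-\frac{\lambda p}{(t-p)^2}+\frac{\lambda'/p'}{(t-1/p')^2}<0 .
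\]
Hence, up to the common sign of $(A,B)$, there is at most one stationary point with $AB\ne0$. The point $(m,m',\sqrt{\gamma-m},\sqrt{\gamma-m'})$ is such a point, with $t=\theta$, and $F$ equals the right side of \eqref{eq:tangent} there.

The remaining stationary point has $A=B=0$, $u=(a-\lambda)/p$ and $u'=(b+\lambda')/p'$. There the second-order term in $(A,B)$ is $-t_1A^2-B^2/t_2+2AB$, where $t_1=a/u$ and $t_2=u'/b$ are the zeros of $\psi_1$ and $\psi_2$. From $\psi_1(\theta)>0$ we get $t_1>\theta$. Then $\psi_2(t_1)>\psi_1(t_1)=0$, so $t_2>t_1$. The second-order term is thus positive at $B=t_2A\ne0$, and this point is not a maximum.
\end{IEEEproof}

The choice
\begin{equation}\label{eq:unit}
\lambda=\gamma(\theta-1),\qquad \lambda'=\gamma(1-1/\theta)
\end{equation}
is always allowed. Indeed, it gives $\lambda>\lambda'>0$, $p=p'=1$ and $a-\lambda=b+\lambda'=\frac12d(\gamma,m,m')>0$.

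To prove Theorem~\ref{thm:extremal}, let $x=I(X;S)/n$ and $y=I(Y;S)/n$, and assume by symmetry that $x\le y$. If $x=0$, then $X$ and $Y$ are independent, and the left side of \eqref{eq:extremal} is at least $N(X)+N(Y)$, which suffices. If $0<x<y$, use \eqref{eq:unit} with $\gamma=\sqrt{N(X)N(Y)}$, $m=\gamma e^{-2x}$ and $m'=\gamma e^{-2y}$. All logarithmic terms in \eqref{eq:tangent} cancel, leaving $\frac1n\E\|X-Y\|^2\ge d(\gamma,m,m')$, which is \eqref{eq:extremal}. If $0<x=y$, use $m'=\gamma e^{-2y'}$ and let $y'\downarrow y$.

\section{Proof of Theorem~\ref{thm:slb}}\label{app:slb}

\underline{\textit{Convexity}}: Fix $m'<m<\gamma$ and choose $\lambda,\lambda'$ by \eqref{eq:unit}. For any $0<\tilde m'\le\tilde m\le\tilde\gamma$, apply Lemma~\ref{lem:tangent} to
\[
X=\sqrt{\tilde\gamma-\tilde m}\,S+\sqrt{\tilde m}\,G_1,\qquad Y=\sqrt{\tilde\gamma-\tilde m'}\,S+\sqrt{\tilde m'}\,G_2,
\]
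where $S,G_1,G_2$ are independent standard Gaussians. The result is
\[
d(\tilde\gamma,\tilde m,\tilde m')\ge d(\gamma,m,m')+a\log\frac{\tilde m}m+b\log\frac{\tilde m'}{m'}-(\lambda-\lambda')\log\frac{\tilde\gamma}\gamma .
\]
So the continuous function $d$ has, in logarithmic coordinates, a supporting plane at every interior point of its domain, and is convex in these coordinates. By \eqref{eq:Phi} the objective in \eqref{eq:program} is convex as well. The constraints are linear in the logarithms and define a nonempty compact set.

\underline{\textit{Converse}}: We first bound the contribution of a single component. Let $X,Y\in\R^n$ satisfy $\E\|X\|^2=\E\|Y\|^2=n\sigma^2$, and let $(X,(S,K),Y)$ be admissible. Write
\begin{equation}\label{eq:five}
\begin{gathered}
\mu=\log N(X|S,K),\qquad \mu'=\log N(Y|S,K),\\
\nu=\log N(X|S),\qquad \nu'=\log N(Y|S),\qquad \bar d=\tfrac1n\E\|X-Y\|^2.
\end{gathered}
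\end{equation}

\begin{lemma}\label{lem:component}
Let $\tau,\kappa>0$ and $0<b<b_0:=\tau/(4+2\kappa)$. There is a number $\lambda$, \emph{not depending on $\sigma^2$}, with the following property. For each $\sigma^2>0$ there are $0<m'\le m\le\gamma\le\sigma^2$ such that all variables as above satisfy
\begin{equation}\label{eq:component}
-\tau\mu+b(\nu'-\mu')+\kappa e^\mu+\bar d+\lambda(\nu-\nu')\ge-\tau\log m+b\log\frac\gamma{m'}+\kappa m+d(\gamma,m,m').
\end{equation}
Moreover, $\gamma/m'\to1$ as $b\uparrow b_0$.
\end{lemma}
\begin{IEEEproof}
For $\theta>1$ put
\[
m(\theta)=\frac\tau{\theta+\kappa},\qquad m'(\theta)=b\theta,\qquad \gamma(\theta)=\frac{\theta(\theta m(\theta)-b)}{\theta^2-1}.
\]
Define $\theta_*\in(1,2)$ by $(\theta_*-1)m(\theta_*)=2b$, and define $\theta_0$ by $m(\theta_0)=b\theta_0$. Then $\theta_0>\theta_*$, since $b\theta_*<m(\theta_*)$. Set
\[
\lambda'=\tfrac12m(\theta_*),\qquad \lambda=\theta_*\lambda'=\lambda'+b.
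\]
Direct substitution gives $\gamma_*:=\gamma(\theta_*)=\lambda/(\theta_*-1)$ and $\gamma_0:=\gamma(\theta_0)=m(\theta_0)<m(\theta_*)<\gamma_*$.

Fix $\theta\in[\theta_*,\theta_0)$ and omit the argument $\theta$. We check the hypotheses of Lemma~\ref{lem:tangent}. First,
\[
\gamma-m=\frac{m-m'}{\theta^2-1}>0,\qquad \gamma-m'=\theta^2(\gamma-m),
\]
so $\theta$ and $b$ have the meaning they have in that lemma. Second, $a=\theta m(\theta)$ increases with $\theta$, so $a\ge2\lambda>\lambda>\lambda'>0$. Third,
\[
pp'-1=\frac{\lambda'}{\gamma^2}\left[(\theta m(\theta)-b)\,\frac{\theta^2-\theta_*}{\theta^2-1}-\lambda\right].
\]
The product in brackets has two positive increasing factors and equals $\lambda$ at $\theta=\theta_*$. Thus $pp'\ge1$, and $p=p'=1$ at $\theta=\theta_*$.

Apply Lemma~\ref{lem:tangent} conditionally on $S$ and average. Since $\lambda-\lambda'=b$, this gives
\[
-a\mu+b(\nu'-\mu')+\lambda(\nu-\nu')+\bar d\ge-a\log m+b\log\frac\gamma{m'}+d(\gamma,m,m')+(p+p'-2)(\gamma-\sigma^2).
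\]
Add the tangent inequality $\kappa(e^\mu-m\mu)\ge\kappa(m-m\log m)$ and use $a+\kappa m=\tau$. We obtain \eqref{eq:component} whenever $\theta=\theta_*$ or $\gamma(\theta)=\sigma^2$. There are three cases.

1) If $\sigma^2\ge\gamma_*$, take $\theta=\theta_*$.

2) If $\gamma_0<\sigma^2<\gamma_*$, take $\theta\in(\theta_*,\theta_0)$ with $\gamma(\theta)=\sigma^2$, which exists by continuity.

3) If $\sigma^2\le\gamma_0$, take $m=m'=\gamma=\sigma^2$. Then \eqref{eq:component} reads $\mathcal E+\mathcal Q\ge0$, where $\mathcal Q=\kappa e^\mu+\bar d-(\kappa+2)\sigma^2$ and
\[
\mathcal E=(\tau-\lambda)(\log\sigma^2-\mu)+b(\nu'-\mu')+\lambda(\nu-\mu)+\lambda(\log\sigma^2-\nu').
\]
Each term of $\mathcal E$ is nonnegative. Scaling $X$ and $Y$ by $s$ leaves $\mathcal E$ unchanged and multiplies $\mathcal Q$ by $s^2$. Apply \eqref{eq:component} to the scaled pair with $s^2=\gamma(\theta)/\sigma^2$, and let $\theta\uparrow\theta_0$. Since $m,m',\gamma\to\gamma_0$, we get $\mathcal E+(\gamma_0/\sigma^2)\mathcal Q\ge0$. Together with $\mathcal E\ge0$ and $\gamma_0\ge\sigma^2$, this gives $\mathcal E+\mathcal Q\ge0$.

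Finally, as $b\uparrow b_0$, both $\theta_*$ and $\theta_0$ tend to $2$. So $\gamma(\theta)/m'(\theta)\to1$ uniformly on $[\theta_*,\theta_0]$.
\end{IEEEproof}

Now center the source, and consider a system with rates $R,C$, distortion $D$ and perception loss $P$. Take $Y^n$ from Lemma~\ref{lem:Y}, and let
\[
Z^n=\E[X^n|M,K],\qquad \bar m=\tfrac1n\E\|X^n-Z^n\|^2,\qquad \bar d=\tfrac1n\E\|X^n-Y^n\|^2 .
\]
By \eqref{eq:Y}, the error $X^n-Z^n$ is orthogonal to $Z^n$, $Y^n$ and $\hat X^n$. Hence $n(D-\bar m)=\E\|\hat X^n-Z^n\|^2$ and $n(\bar d-\bar m)=\E\|Y^n-Z^n\|^2$. The triangle inequality gives
\begin{equation}\label{eq:DPhi}
D\ge\Phi_P(\bar m,\bar d).
\end{equation}

Let $X_\ell,Y_\ell\in\R^n$ collect the $\ell$-th coordinates of $X^n$ and $Y^n$, and put
\[
S_\ell=(M,Y_1,\ldots,Y_{\ell-1},X_{\ell+1},\ldots,X_L).
\]
Then $X_\ell\mk(S_\ell,K)\mk Y_\ell$ and $\E\|X_\ell\|^2=\E\|Y_\ell\|^2=n\sigma_\ell^2$. By \eqref{eq:Y} and \eqref{eq:basic}, both $h(X^n|M,K)$ and $h(Y^n|M,K)$ are finite, and hence so are all entropies below. Define $\mu_\ell,\mu'_\ell,\nu_\ell,\nu'_\ell,\bar d_\ell$ by \eqref{eq:five} for $(X_\ell,Y_\ell,S_\ell)$. We have
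\[
h(Y_\ell|S_\ell)-h(X_\ell|S_\ell)=h(Y_{\le\ell},X_{>\ell}|M)-h(Y_{<\ell},X_{\ge\ell}|M).
\]
The right side telescopes to $h(Y^n|M)-h(X^n|M)$, which is zero by \eqref{eq:Y}. Therefore
\begin{equation}\label{eq:balance}
\sum_\ell(\nu_\ell-\nu'_\ell)=0.
\end{equation}
Conditional independence given $(M,K)$ yields $h(X_\ell|S_\ell,K)=h(X_\ell|M,K,X_{>\ell})$ and $h(Y_\ell|S_\ell,K)=h(Y_\ell|M,K,Y_{<\ell})$. Also $h(Y_\ell|S_\ell)\le h(Y_\ell|M,Y_{<\ell})$. With \eqref{eq:basic} and the Gaussian entropy bound, these give
\begin{equation}\label{eq:three}
h(X)-\sum_\ell\tfrac12\log(2\pi e\,e^{\mu_\ell})\le R,\qquad 0\le\sum_\ell\tfrac12(\nu'_\ell-\mu'_\ell)\le C,\qquad \sum_\ell e^{\mu_\ell}\le\bar m .
\end{equation}

Let $\mathcal G\subset\R^4$ consist of the vectors that are coordinatewise at least
\[
\Big(-\sum_\ell\log m_\ell,\ \sum_\ell\log\frac{\gamma_\ell}{m'_\ell},\ \sum_\ell m_\ell,\ \sum_\ell d(\gamma_\ell,m_\ell,m'_\ell)\Big)
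\]
for some allocation satisfying \eqref{eq:alloc}. This set is closed, convex and bounded below. We claim that it contains
\[
z=\Big(-\sum_\ell\mu_\ell,\ \sum_\ell(\nu'_\ell-\mu'_\ell),\ \sum_\ell e^{\mu_\ell},\ \bar d\Big).
\]
If not, a vector $v\ge0$ separates $z$ strictly from $\mathcal G$. Since $\mathcal G$ is bounded below, we may perturb and rescale $v$ to $(\tau,b,\kappa,1)$ with positive entries, keeping $\langle v,z\rangle<\inf_{\mathcal G}\langle v,\cdot\rangle$.

If $b<b_0$, sum \eqref{eq:component} over $\ell$. The number $\lambda$ is common to all components, so its terms cancel by \eqref{eq:balance}. We obtain $g\in\mathcal G$ with $\langle v,z\rangle\ge\langle v,g\rangle$, a contradiction. If $b\ge b_0$, do the same with $b'<b_0$ in place of $b$. Since $z_2\ge0$, we get $\langle v,z\rangle\ge\langle v,g\rangle-(b-b')g_2$. As $b'\uparrow b_0$ we have $g_2\to0$, again a contradiction.

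So $z\in\mathcal G$. By \eqref{eq:three}, the corresponding allocation satisfies \eqref{eq:budgets}. By \eqref{eq:DPhi} and the monotonicity of $\Phi_P$, its objective value is at most $D$. Compactness of the feasible sets removes the slack $\epsilon$ in the definition of achievability.

\underline{\textit{Achievability}}: Let $W,G_1,G_2$ be standard Gaussian vectors in $\R^L$, independent of each other and of $U$. For $\ell=1,\ldots,L$ set
\[
X_\ell=U_\ell+\sqrt{\gamma_\ell-m_\ell}\,W_\ell+\sqrt{m_\ell}\,G_{1,\ell},\qquad
Y_\ell=U_\ell+\sqrt{\gamma_\ell-m'_\ell}\,W_\ell+\sqrt{m'_\ell}\,G_{2,\ell},
\]
and let $\hat X=Y$. Then $X\sim p_X$ and $p_{Y|U}=p_{X|U}$. Because $m'_\ell\le m_\ell$, the constraints \eqref{eq:rates} reduce to \eqref{eq:budgets}. Apply Lemma~\ref{lem:coding}, with rates $R+\epsilon$ and $C+\epsilon$ and with $J=1$, to the functions $\|X-Y\|^2$ and $\|X-\E[X|U,W]\|^2$.

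Since $\tilde Y^n\eqd X^n$, both $\frac1n\|X^n\|^2$ and $\frac1n\|\tilde Y^n\|^2$ are uniformly integrable. Hence
\[
\bar d:=\tfrac1n\E\|X^n-\tilde Y^n\|^2\to\sum_\ell d(\gamma_\ell,m_\ell,m'_\ell).
\]
Next, project the estimate $(\E[X|U=U(t),W=W(t)])_{t\le n}$ onto the ball of squared radius $n(\E\|X\|^2+1)$. With probability tending to one, $X^n$ lies in this ball, and then the projection does not increase the error. The normalized squared error of the projected estimate is uniformly integrable. So the minimum mean squared error $\bar m$ defined above satisfies $\limsup\bar m\le\sum_\ell m_\ell$.

Finally, use the interpolation of \cite{FMM}. With $Z^n=\E[X^n|M,K]$, output
\[
\hat X^n=Z^n+w(\tilde Y^n-Z^n),\qquad w=\Big(1-\sqrt{P/(\bar d-\bar m)}\Big)_+ ,
\]
where $w=1$ if $\bar d=\bar m$. By Lemma~\ref{lem:Y}, the perception loss is at most $(1-w)^2(\bar d-\bar m)\le P$. The distortion is $\bar m+w^2(\bar d-\bar m)=\Phi_P(\bar m,\bar d)$. Monotonicity and continuity of $\Phi_P$ complete the proof.

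\section{Proof of Corollaries~\ref{cor:scalar} and \ref{cor:mixture}}\label{app:cor}

For $m>0$ and $C\ge0$, the function
\[
f(\gamma)=2\gamma-2\rho(C)\sqrt{\gamma(\gamma-m)},\qquad\gamma\ge m,
\]
is convex. Differentiation shows that its minimum is $m(1+e^{-C})$, attained at $\gamma=\frac12m(1+e^C)$.

In Corollary~\ref{cor:scalar}, every feasible allocation has $m_1\ge m$ and $m'_1\ge\gamma_1e^{-2C}$. Hence $d(\gamma_1,m_1,m'_1)\ge f(\gamma_1)$, with $m\le\gamma_1\le\sigma^2$. On this interval $f$ is least at $\gamma_1=\min\{\sigma^2,\frac12m(1+e^C)\}$, where it equals \eqref{eq:scalar}. This $\gamma_1$, together with $m_1=m$ and $m'_1=\gamma_1e^{-2C}\le m$, is feasible and attains the bound.

In Corollary~\ref{cor:mixture}, take a feasible allocation and put $C_\ell=\frac12\log(\gamma_\ell/m'_\ell)$. The minimum of $f$ gives $d(\gamma_\ell,m_\ell,m'_\ell)\ge m_\ell(1+e^{-C_\ell})$. By \eqref{eq:budgets} and the arithmetic-geometric mean inequality,
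\[
\sum_\ell m_\ell\ge Lm,\qquad \sum_\ell m_\ell e^{-C_\ell}\ge Lm\,e^{-C/L}.
\]
The lower bound follows from Theorem~\ref{thm:slb}. Under the eigenvalue assumption, $X\eqd U+G$ with $G\sim\mathcal N(0,\gamma I)$ independent of $U$, where $\gamma=\frac12m(1+e^{C/L})$. In particular $\gamma\le\sigma_\ell^2$. The allocation $(\gamma_\ell,m_\ell,m'_\ell)=(\gamma,m,\gamma e^{-2C/L})$ is feasible and meets the bound, so the equality clause of Theorem~\ref{thm:slb} applies.

\end{document}
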